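# The Gyárfás–Lehel conjecture fails for all large $r$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gyárfás and Lehel conjectured that two nonempty cross-intersecting $r$-partite hypergraphs with the same sides have a common cover of size at most $2r-2$. Equivalently, the vertices of every $r$-edge-coloured complete bipartite graph can be covered by $2r-2$ monochromatic components. We disprove this for every sufficiently large $r$, by an explicit construction showing that the elementary bound $2r-1$ is exact. The starting point is a $(7,7)$-loom on $50$ vertices, which refutes the conjectures of Aharoni, Berger, Briggs, Guo and Zerbib on the fractional covering number of looms.

## 1. Introduction

All hypergraphs are finite. A *cover* of a hypergraph is a set of vertices meeting every edge. We write $\tau$ for the minimum size of a cover and $\tau^*$ for its fractional relaxation.

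An *$r$-pair* is a pair $(A,B)$ of nonempty hypergraphs on a set partitioned into $r$ *sides*, such that

- every edge of $A\cup B$ meets every side exactly once, and
- every $a\in A$ meets every $b\in B$.

For $a\in A$ and $b\in B$, the set $a\cup b$ covers $A\cup B$. Hence $\tau(A\cup B)\le 2r-1$. We call the pair *extremal* if equality holds.

**Conjecture (Gyárfás–Lehel, 1977; see [6, 2]).** For $r\ge2$, every $r$-pair satisfies $\tau(A\cup B)\le 2r-2$.

### Previous results

Gyárfás [6] proved the upper bound $2r-1$ and gave examples requiring $2r-2$. Chen, Fujita, Gyárfás, Lehel and Tóth [2] proved the conjecture for $r\le5$. It is listed as open for $r\ge6$ in the August 2026 paper [4]. Ryser's conjecture, which motivated it, was recently disproved in the preprint [8]. Those examples are intersecting, so have $\tau\le r$, and we do not use them.

Aharoni, Berger, Briggs, Guo and Zerbib [1] approached the conjecture through looms. An *$(r,s)$-loom* is a pair $(A,B)$ in which $A$ is $r$-uniform, $B$ is $s$-uniform, $|a\cap b|=1$ for all $a\in A$ and $b\in B$, and each of $A,B$ is the set of minimum covers of the other. They made two conjectures about such a loom:

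- $\tau^*(A\cup B)=\max(r,s)$ [1, Conjecture 4.1];
- $\tau^*(A)=s$ and $\tau^*(B)=r$ [1, Conjecture 4.2].

They showed that the second would force the loom to have $rs$ vertices and would imply the Gyárfás–Lehel conjecture. They verified it for $s=2$, for $r=s=3$, for certain blow-ups, and for looms arising from perfect matchings of regular graphs.

### New results

**Theorem 1.** An extremal $r$-pair exists

(a) for $r=139^4KL$, for all integers $K,L\ge100\cdot139^2$;

(b) for every integer $r\ge10^{44}$.

**Corollary 2.** For every $r\ge10^{44}$ and all sufficiently large $n$, there is an $r$-edge-colouring of $K_{n,n}$ in which $2r-1$ monochromatic components are needed to cover the vertices.

*Proof.* Let $(A,B)$ be an extremal $r$-pair and let $n\ge\max(|A|,|B|)$. Label one class of $K_{n,n}$ by the edges of $A$ and the other by the edges of $B$, using every label at least once. Colour $ab$ by a side in which $a$ and $b$ meet. All labels in a component of colour $\gamma$ contain the same vertex of side $\gamma$. So a cover by $t$ components gives a cover of $A\cup B$ of size at most $t$. ∎

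In such a colouring every vertex sees every colour. Otherwise the monochromatic stars at that vertex and at one neighbour would give a cover by at most $2r-2$ components. So Corollary 2 also answers, for large $r$, the question of Hawranick and Luo [7] on spanning colourings of complete bipartite graphs. Theorem 1 also refutes the strengthenings of the Gyárfás–Lehel conjecture in [1, Conjectures 1.4, 4.5 and 4.8].

The loom conjectures fail at much smaller parameters.

**Theorem 3.** For every $j\ge1$ there is a $(7^j,7^j)$-loom $(A,B)$ with $50^j$ vertices and $\tau^*(A\cup B)\le(20/3)^j$.

Thus there are $(r,r)$-looms with at least $r^{2+\varepsilon}$ vertices and $\tau^*(A\cup B)\le r^{1-\varepsilon}$, for a fixed $\varepsilon>0$ and arbitrarily large $r$.

### Outline

Every side of an $r$-pair is a cover, so an extremal pair needs at least $r(2r-1)$ vertices. In Section 2 we construct $(m,m)$-looms with many more than $m^2$ vertices. Section 3 gives a lifting operation that makes a cross-intersecting pair partite. In Sections 4 and 5 we show that the lift of a suitable array of these looms is extremal, which proves Theorem 1(a). Section 6 combines such arrays to reach every large $r$. The proofs are self-contained.

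For a function $x$ and a set $U$ we write $x(U)=\sum_{v\in U}x(v)$.

## 2. Looms with many vertices

Let $A,B$ be nonempty hypergraphs with $\bigcup A=\bigcup B=V$, and let $\omega$ assign positive integer weights to $V$. We call $(A,B,\omega)$ a *weighted $m$-loom* if:

- **(L1)** $|a\cap b|=1$ for all $a\in A$ and $b\in B$;
- **(L2)** every edge of $A\cup B$ has weight $m$;
- **(L3)** every cover of $A$ of weight at most $m$ is an edge of $B$, and every cover of $B$ of weight at most $m$ is an edge of $A$.

In particular, every cover of $A$ or of $B$ has weight at least $m$. When $\omega\equiv1$ this is an $(m,m)$-loom, which we call an *$m$-loom*.

For example, take a $w\times w$ grid. Let $A$ be the set of rows, and let $B$ consist of all sets with exactly one point in each row. Every cover of $B$ contains a whole row, so this is a $w$-loom on $w^2$ vertices. We call it the *grid loom*.

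The next lemma is a case of the blow-up construction in [1, Section 5].

**Lemma 4.** Let $(A,B,\omega)$ be a weighted $m$-loom on $V$. For each $v\in V$ let $(A_v,B_v)$ be an $\omega(v)$-loom, with pairwise disjoint vertex sets. Then
$$A'=\Big\{\bigcup_{v\in a}a_v: a\in A,\ a_v\in A_v\Big\},\qquad B'=\Big\{\bigcup_{v\in b}b_v: b\in B,\ b_v\in B_v\Big\}$$
form an $m$-loom on the union of these vertex sets.

*Proof.* Conditions (L1) and (L2) are immediate, and every vertex lies in an edge of each hypergraph.

Let $C$ be a cover of $A'$ with $|C|\le m$, and put $S=\{v:C\text{ covers }A_v\}$. If some $a\in A$ missed $S$, we could choose $a_v\in A_v$ avoiding $C$ for each $v\in a$, and their union would avoid $C$. So $S$ covers $A$. Also $\omega(S)\le|C|\le m$, so $S\in B$ and $\omega(S)=|C|=m$. Thus $C$ consists of one cover of $A_v$ of size $\omega(v)$ for each $v\in S$. Each of these is an edge of $B_v$, so $C\in B'$. The other half of (L3) is symmetric. ∎

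Giving every vertex of an $m$-loom weight $m'$ makes it a weighted $mm'$-loom. Hence Lemma 4 turns an $m$-loom on $M$ vertices into an $m^j$-loom on $M^j$ vertices, which we call its *$j$th power*.

Now fix $t\ge2$ and put $n=t^2+1$. For $i\in\mathbb Z_n$ let
$$I_i=i+\{0,1,\dots,t-1\},\qquad J_i=i+\{t,2t,\dots,t^2\}.$$
The numbers $ty-x$ with $0\le x<t$ and $1\le y\le t$ take each value $1,\dots,t^2$ exactly once. Therefore
$$|I_i\cap J_j|=1\quad(i\ne j),\qquad I_i\cap J_i=\emptyset. \tag{1}$$
This classical system appears in the theory of partitionable graphs [3] and is a $1$-cross-intersecting set pair system in the sense of [5].

Add new vertices $z_i$ for $i\in\mathbb Z_n$, and put
$$\mathcal I_t=\{I_i\cup\{z_i\}:i\in\mathbb Z_n\},\qquad \mathcal J_t=\{J_i\cup\{z_i\}:i\in\mathbb Z_n\}.$$

**Lemma 5.** Let $u,w$ be positive integers with $u<w<tu$. Give weight $w$ to each point of $\mathbb Z_n$ and weight $u$ to each $z_i$. Then $(\mathcal I_t,\mathcal J_t)$ is a weighted $m$-loom, where $m=tw+u$.

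*Proof.* (L1) follows from (1), and (L2) is clear.

Let $C$ be a cover of $\mathcal I_t$ of weight at most $m$. Put $S=C\cap\mathbb Z_n$ and $j=|S|$. Since $u<w$, we have $j\le t$. Each point of $\mathbb Z_n$ lies in exactly $t$ of the sets $I_i$, so $C$ contains at least $n-jt$ of the vertices $z_i$. Its weight is therefore at least
$$jw+(n-jt)u=m+(t-j)(tu-w).$$
It follows that $j=t$ and that $C=S\cup\{z_i\}$ for a single index $i$.

The set $S$ meets all $t^2$ sets $I_{i'}$ with $i'\ne i$, and $\sum_{i'}|S\cap I_{i'}|=t^2$. So it meets each of them once and misses $I_i$. By (1), $J_i$ has the same intersection numbers.

Again by (1), the incidence matrix of the $I$'s times the transposed incidence matrix of the $J$'s is the all-ones matrix minus the identity. This matrix is invertible over $\mathbb R$, so both square incidence matrices are invertible. A subset of $\mathbb Z_n$ is thus determined by its intersection numbers with the $I$'s. Hence $S=J_i$ and $C\in\mathcal J_t$. The same argument applies with $I$ and $J$ interchanged. ∎

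Substituting grid looms by Lemma 4 gives an $m$-loom on $M$ vertices, where
$$m=tw+u,\qquad M=(t^2+1)(w^2+u^2).$$
We use three instances.

| $(t,w,u)$ | $m$ | $M$ |
|---|---|---|
| $(3,2,1)$ | $7$ | $50$ |
| $(13,10,9)$ | $139$ | $30770>1.59\,m^2$ |
| $(20,20,19)$ | $419$ | $305161>1.73\,m^2$ |

**Proof of Theorem 3.** In the first instance, the ten points of $\mathbb Z_{10}$ are replaced by $2\times2$ grids. Every edge contains exactly $6$ of the resulting $40$ vertices. Giving each of them weight $1/6$ yields a fractional cover of $A\cup B$ of total weight $20/3$. The $j$th power has $50^j$ vertices, and the $j$-fold product of this weighting is a fractional cover of it of total weight $(20/3)^j$. ∎

Since $1.59^2>5/2$ and $1.73^3>5$, the square of the second instance and the cube of the third give the following.

**Corollary 6.** For $m=139^2$ there is an $m$-loom with at least $\frac52m^2$ vertices. For $m=419^3$ there is an $m$-loom with at least $5m^2$ vertices.

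## 3. Partite lifts

Let $V$ be a finite set and let $\Gamma=[k]\times[\ell]$, a grid with $k$ rows of length $\ell$. Partition $V\times\Gamma$ into the $k\ell$ sides $V\times\{\gamma\}$, for $\gamma\in\Gamma$.

A *row lift* of a $k$-set $e\subseteq V$ is a set
$$\{(v,\pi(v),y):v\in e,\ y\in[\ell]\},$$
where $\pi:e\to[k]$ is a bijection. A *transversal lift* of an $\ell$-set $f\subseteq V$ is a set
$$\{(v,i,\sigma_i(v)):v\in f,\ i\in[k]\},$$
where $\sigma_1,\dots,\sigma_k:f\to[\ell]$ are bijections.

Every lift meets every side exactly once. If $v\in e\cap f$, then the two lifts above share the point $(v,\pi(v),\sigma_{\pi(v)}(v))$. So lifts of cross-intersecting hypergraphs are cross-intersecting.

Given $C\subseteq V\times\Gamma$, put $C_v=\{\gamma:(v,\gamma)\in C\}$ and define:

- $c(v)=|C_v|$;
- $\alpha(v)\in\{0,\dots,k\}$, the number of rows met by $C_v$;
- $\beta(v)\in\{0,\dots,\ell\}$, the largest number of points of $C_v$ in one row.

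If $C_v=\emptyset$, all three are zero. Otherwise $\alpha(v),\beta(v)\ge1$ and
$$c(v)\ge\alpha(v)+\beta(v)-1. \tag{2}$$

To share the loss of $1$ in (2) between $\alpha$ and $\beta$, define the *cost* of a nonnegative integer function $x$ on a set $U$ by
$$\|x\|_U=\sum_{v\in U,\ x(v)>0}\big(x(v)-\tfrac12\big).$$
Then $\|x\|_U\le x(U)\le2\|x\|_U$. For every $U\subseteq V$ we have
$$c(U)\ge\alpha(U),\qquad c(U)\ge\beta(U),\qquad c(U)\ge\|\alpha\|_U+\|\beta\|_U. \tag{3}$$

Say that $x$ is *parking* on a $p$-set if the set can be listed as $v_1,\dots,v_p$ with $x(v_j)\le p-j$ for all $j$. This is the usual notion of a parking function. The greedy argument below also underlies Gyárfás's lower bound; see [2, Proposition 1].

**Lemma 7.** If $\alpha$ is parking on a $k$-set $e$, then some row lift of $e$ avoids $C$. If $\beta$ is parking on an $\ell$-set $f$, then some transversal lift of $f$ avoids $C$.

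*Proof.* In the first case, at least $j$ rows miss $C_{v_j}$. So we can choose distinct rows $\pi(v_1),\pi(v_2),\dots$ in turn, with row $\pi(v_j)$ missing $C_{v_j}$.

In the second case, fix a row $i$. At least $j$ of its points lie outside $C_{v_j}$, so we can choose distinct values $\sigma_i(v_1),\sigma_i(v_2),\dots$ in the same way. Do this for each row. ∎

## 4. Finding parking edges

Throughout Sections 4 and 5, fix $h\in\{1,2\}$, an integer $m\ge10$, and an $m$-loom $X=(A_X,B_X)$ with
$$M\ge\tfrac52hm^2$$
vertices. Put $D=10m$. A *cell* is a copy of the vertex set of $X$, carrying copies of $A_X$ and $B_X$. The case $h=1$ suffices for Theorem 1(a).

Consider a function $x$ with values in $\{0,\dots,k\}$, where $k$ is a specified integer called its *height*. A vertex $v$ is *full* if $x(v)=k$, and *heavy* if $x(v)>k-D$. A set $e$ is *good* for $x$ if:

- **(G1)** it has no full vertex and at most one heavy vertex;
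- **(G2)** $x$ vanishes on at least $D$ of its vertices;
- **(G3)** $x(e)\le4mk$.

A good set with no heavy vertex is *clean*.

**Lemma 8.** Let $x$ have height $k\ge50m$. If a $k$-set $e$ is good, or is the union of a good set and a clean set, then $x$ is parking on $e$.

*Proof.* In both cases $e$ satisfies (G1), (G2) and $x(e)\le8mk$. List the values of $x$ on $e$ as $x_1\ge\dots\ge x_k$.

By (G1), $x_1\le k-1$, and $x_j\le k-D\le k-j$ for $2\le j\le D$. By (G2), $x_j=0$ for $j>k-D$. Finally, if $D<j\le k-D$ and $x_j\ge k-j+1$, then
$$x(e)\ge j(k-j+1)\ge(D+1)(k-D)>10m\cdot\tfrac45k=8mk,$$
a contradiction. ∎

For the next lemma, let $Y$ be one of $A_X,B_X$. Let $K\ge100m$ and $d\ge1$ be integers, and put $k=hmK$. Let $U$ be a disjoint union of $K$ *groups*, each consisting of $d$ disjoint cells. A *selection* is obtained by choosing one cell in each group, choosing an edge of $Y$ in each chosen cell, and taking the union of these edges.

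Let $x$ be a function of height $k$ on $U$. Call a cell $Z$ *closed* if its full vertices cover its copy of $Y$, or if $\|x\|_Z\ge(m+\frac12)k$. Since $\tau(Y)=m$, every closed cell satisfies
$$x(Z)\ge mk,\qquad \|x\|_Z\ge m(k-\tfrac12). \tag{4}$$

**Lemma 9.**

(a) If $\|x\|_U<0.99\,dmk$, there is a clean selection.

(b) If $\|x\|_U<d(m+\frac12)k$ and every group has a cell that is not closed, there is a good selection.

*Proof.* Each heavy vertex contributes more than $k-D$ to the cost. Since $k\ge100hm^2$ and $m\ge10$,
$$k-D\ge0.99k,\qquad (m+1)(k-D)\ge(m+\tfrac12)k. \tag{5}$$

Let $\mu_g$ be the least cost of a cell in group $g$. Under either hypothesis,
$$\sum_g\mu_g\le\|x\|_U/d<(m+\tfrac12)k. \tag{6}$$
Put $\theta=\frac54hm^2$, and note that $\theta<0.99k$. We choose an edge in each group, according to three cases.

*Case 1: $\mu_g<\theta$.* A cell of least cost has no heavy vertex. It has fewer than $2\theta\le M$ vertices with $x>0$, so it has a vertex with $x=0$. Choose an edge of $Y$ through that vertex. This is the only step that uses the lower bound on $M$.

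*Case 2: $\theta\le\mu_g<0.99mk$.* By (5), a cell of least cost has fewer than $m$ heavy vertices. Choose an edge of $Y$ in it that avoids them.

*Case 3: $\mu_g\ge0.99mk$.* Under (a) this case does not occur, because $\sum_g\mu_g<0.99mk$. Under (b) it occurs for at most one group, by (6). Take a cell of that group which is not closed, and let $H$ be its set of heavy vertices. By (5), $|H|\le m$.

If $H$ does not cover $Y$, choose an edge avoiding $H$. If $H$ covers $Y$, then by (L3) and (L1) it meets every edge of $Y$ exactly once. As the cell is not closed, some $v\in H$ is not full. Choose an edge through $v$. Its only heavy vertex is $v$.

Let $e$ be the resulting selection. It satisfies (G1), and under (a) it has no heavy vertex. By (6), the number of groups not in Case 1 is at most
$$\frac{(m+\frac12)k}{\theta}=\frac45\Big(1+\frac1{2m}\Big)K\le0.9K.$$
So at least $K/10\ge D$ groups are in Case 1, which gives (G2). Finally, an edge chosen in Case 3 contributes at most $mk$ to $x(e)$. Hence
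$$x(e)\le2\sum_g\mu_g+mk<(3m+1)k\le4mk,$$
which is (G3). ∎

## 5. Blocks

Let $K,L\ge100m$ be integers, and put
$$k=hmK,\qquad \ell=hmL,\qquad N=hm^2KL=Lmk=Km\ell.$$

The *block* $(A_0,B_0)$ has a vertex set $V$ made of $L$ disjoint *strips*, each consisting of $K$ disjoint cells. Its edges are as follows.

- For an edge of $A_0$, choose one strip and take an edge of $A_X$ in every cell of that strip.
- For an edge of $B_0$, choose one cell in every strip and take an edge of $B_X$ in each chosen cell.

Thus $A_0$ is $mK$-uniform and $B_0$ is $mL$-uniform. An edge of $A_0$ and an edge of $B_0$ use exactly one common cell, and they intersect there.

Let $C\subseteq V\times[k]\times[\ell]$ be arbitrary, and define $c,\alpha,\beta$ as in Section 3. For edges of $A_0$, the words *good* and *clean* refer to $\alpha$, with height $k$. For edges of $B_0$ they refer to $\beta$, with height $\ell$.

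**Proposition 10.**

(i) If $A_0$ has no clean edge, then $\|\alpha\|_V\ge0.99N$. If $B_0$ has no clean edge, then $\|\beta\|_V\ge0.99N$.

(ii) If at least one of $A_0,B_0$ has no good edge, then $|C|\ge N$.

(iii) If neither $A_0$ nor $B_0$ has a good edge, then $|C|\ge2N-1$.

*Proof.* Lemma 9 applies in two ways. The edges of $A_0$ in one strip are the selections for $Y=A_X$, with $K$ groups of one cell each and height $k$. The edges of $B_0$ are the selections for $Y=B_X$, with $L$ groups of $K$ cells each and height $\ell$.

Part (i) follows from Lemma 9(a), summing over the $L$ strips in the case of $A_0$. Lemma 9(b) gives the following two statements.

**(A)** Suppose $A_0$ has no good edge. Then for every strip $R$, either $\|\alpha\|_R\ge(m+\frac12)k$, or the $\alpha$-full vertices of some cell of $R$ cover its copy of $A_X$. In both cases
$$c(R)\ge mk,\qquad \|\alpha\|_R\ge m(k-\tfrac12). \tag{7}$$

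**(B)** Suppose $B_0$ has no good edge. Then either $\|\beta\|_V\ge N+K\ell/2$, or there is a strip all of whose cells are closed with respect to $\beta$ and $B_X$.

In (A), summing (7) gives $|C|\ge Lmk=N$. In (B), both alternatives give $|C|\ge\beta(V)\ge N$, the second by (4). This proves (ii).

For (iii), both (A) and (B) apply. If $\|\beta\|_V\ge N+K\ell/2$, then (3) and (7) give
$$|C|\ge Lm(k-\tfrac12)+N+\tfrac12K\ell=2N+\tfrac12(K\ell-mL)\ge2N.$$

So assume that all cells of some strip $R$ are closed with respect to $\beta$. By (7), the other strips contribute at least $N-mk$ to $|C|$. It suffices to prove
$$c(R)\ge N+mk-1. \tag{8}$$
If $\|\alpha\|_R\ge(m+\frac12)k$, then (3) and (4) give
$$c(R)\ge(m+\tfrac12)k+Km(\ell-\tfrac12)=N+mk+\tfrac12(k-mK)\ge N+mk.$$

Otherwise, by (A), $R$ has a cell $Z$ whose set $S$ of $\alpha$-full vertices covers $A_X$. By (3) and (4), the other cells of $R$ contribute at least $(K-1)m\ell=N-m\ell$. So (8) will follow from
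$$c(Z)\ge mk+m\ell-1. \tag{9}$$
If $\|\beta\|_Z\ge(m+\frac12)\ell$, then
$$c(Z)\ge m(k-\tfrac12)+(m+\tfrac12)\ell\ge mk+m\ell.$$

Otherwise, since $Z$ is closed with respect to $\beta$, its set $T$ of $\beta$-full vertices covers $B_X$. We have $|S|,|T|\ge m$, and (2) and (3) give
$$c(Z)\ge k|S|+\ell|T|-|S\cap T|.$$
If $|S|>m$, the right side is at least $k(m+1)+(\ell-1)m\ge mk+m\ell$. The case $|T|>m$ is symmetric. If $|S|=|T|=m$, then $S\in B_X$ and $T\in A_X$ by (L3), so $|S\cap T|=1$. Thus (9) holds in every case. ∎

**Proof of Theorem 1(a).** Take $h=1$ and $m=139^2$, with $X$ from Corollary 6. Then $A_0$ is $k$-uniform, $B_0$ is $\ell$-uniform, and $N=k\ell=139^4KL$.

Let $A$ consist of all row lifts of edges of $A_0$, and $B$ of all transversal lifts of edges of $B_0$. By Section 3, $(A,B)$ is an $N$-pair. If $C$ covers $A\cup B$, then Lemmas 7 and 8 show that neither $A_0$ nor $B_0$ has a good edge. By Proposition 10(iii), $|C|\ge2N-1$. ∎

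## 6. All large $r$

We now combine blocks with $h=2$ and extremal pairs, using the ten-vertex weighted loom $(\mathcal I_2,\mathcal J_2)$ as a pattern.

**Proposition 11.** Suppose there is a block with $h=2$ and parameter $N=2m^2KL$. Suppose also that there is an extremal $s$-pair with $0.6N\le s\le0.9N$. Then there is an extremal $r$-pair for $r=2N+s$.

*Proof.* **Construction.** Here $k=2mK$ and $\ell=2mL$, so $\Gamma=[k]\times[\ell]$ has $2N$ points. For each $i\in\mathbb Z_5$ take

- a copy of the block on a set $V_i$, and
- a copy $(E_i,F_i)$ of the extremal $s$-pair on a set $W_i$,

with all these sets disjoint. Put $V=\bigcup_iV_i$. The new vertex set is $(V\times\Gamma)\cup\bigcup_iW_i$. It has the $2N$ sides $V\times\{\gamma\}$, and $s$ further sides, each the union of the five copies of one side of the $s$-pair.

Recall that $I_i=\{i,i+1\}$ and $J_i=\{i+2,i+4\}$ in $\mathbb Z_5$.

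- For an edge of $A$ of *type $i$*, choose an edge of $A_0$ in each of the two blocks indexed by $I_i$. Their union is a $k$-set. Take a row lift of it, and add an edge of $E_i$.
- For an edge of $B$ of *type $i$*, choose an edge of $B_0$ in each of the two blocks indexed by $J_i$. Their union is an $\ell$-set. Take a transversal lift of it, and add an edge of $F_i$.

Every edge meets every side once. Edges of $A$ and $B$ of the same type $i$ meet in $W_i$. For types $i\ne j$, the chosen edges of $A_0$ and $B_0$ meet in the block indexed by $I_i\cap J_j$, so the lifts meet. Hence $(A,B)$ is an $r$-pair.

**Reduction to the weighted loom.** Put $\omega(i)=N$ and $\omega(z_i)=s$ for $i\in\mathbb Z_5$. Since $s<N<2s$, Lemma 5 shows that $(\mathcal I_2,\mathcal J_2,\omega)$ is a weighted $r$-loom.

Let $C$ be a cover of $A\cup B$. Write $\kappa(i)=|C\cap(V_i\times\Gamma)|$ and $\kappa(z_i)=|C\cap W_i|$. Define sets $S\subseteq S^+$ of vertices of the weighted loom as follows:

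- $i\in S$ if the copy of $A_0$ on $V_i$ has no good edge;
- $i\in S^+$ if that copy has no clean edge;
- $z_i$ belongs to both sets if $C$ covers $E_i$, and to neither otherwise.

Define $T\subseteq T^+$ in the same way, using $B_0$ and $F_i$.

We have $\tau(E_i)\ge s$. Indeed, a smaller cover of $E_i$ together with an edge of $E_i$, which it meets, would cover $E_i\cup F_i$ with at most $2s-2$ vertices. Likewise $\tau(F_i)\ge s$. Together with extremality and Proposition 10(ii) and (iii), this gives
$$\kappa(v)\ge\omega(v)\quad(v\in S\cup T),\qquad \kappa(v)\ge2\omega(v)-1\quad(v\in S\cap T). \tag{10}$$

Now use Proposition 10(i) and (3) at the vertices $i$. At the vertices $z_i$ use (10) and $2s-1\ge0.99\cdot2s$. Summing gives
$$|C|\ge0.99\big(\omega(S^+)+\omega(T^+)\big). \tag{11}$$

We also claim that
$$\text{every edge of }\mathcal I_2\text{ meets }S\text{ or has two vertices in }S^+. \tag{12}$$
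Suppose this fails for $I_i\cup\{z_i\}$. Then some edge of $E_i$ avoids $C$. Both blocks indexed by $I_i$ have a good edge of $A_0$, and at least one has a clean edge. By Lemmas 8 and 7, the union of a clean edge from one block and a good edge from the other has a row lift avoiding $C$. So an edge of $A$ of type $i$ avoids $C$, a contradiction.

The analogue of (12) holds for $\mathcal J_2$, $T$ and $T^+$. In particular, $S^+$ covers $\mathcal I_2$ and $T^+$ covers $\mathcal J_2$, so both have weight at least $r$.

**Counting.** A cover of $\mathcal I_2$ or $\mathcal J_2$ of weight greater than $r$ has weight at least $r+0.1N$. To see this, suppose it has $j$ points in $\mathbb Z_5$, and hence at least $5-2j$ of the vertices $z_i$.

- If $j\ge3$, its weight is at least $3N\ge r+0.1N$.
- If $j=2$, its weight exceeds $r$ by a positive multiple of $s$.
- If $j\le1$, its weight is at least $r+(2-j)(2s-N)\ge r+0.2N$.

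So if $S^+$ or $T^+$ has weight greater than $r$, then (11) and $r\le2.9N$ give
$$|C|\ge0.99(2r+0.1N)=2r-0.02r+0.099N>2r.$$

Otherwise $S^+\in\mathcal J_2$ and $T^+\in\mathcal I_2$, by (L3). Then $S^+$ meets every edge of $\mathcal I_2$ exactly once, so (12) shows that $S$ covers $\mathcal I_2$. Hence $\omega(S)\ge r$ and $S=S^+$. Similarly $T=T^+$. By (L1), $|S\cap T|=1$, and (10) gives
$$|C|\ge\omega(S)+\omega(T)-1=2r-1.\qquad∎$$

**Proof of Theorem 1(b).** Put
$$q_1=139^7<1.1\cdot10^{15},\qquad q_2=4\cdot419^{10}<7\cdot10^{26}.$$
These integers are coprime and $q_1q_2<10^{42}$.

Let $r\ge10^{44}$. The interval $[r/4,\,3r/10]$ has length greater than $q_1q_2$. By the Chinese remainder theorem it contains an integer $s$ with $q_1\mid s$ and $q_2\mid r-s$.

Theorem 1(a), with $K=139^3$ and $L=s/q_1>10^{28}$, gives an extremal $s$-pair.

Next take $h=2$ and $m=419^3$, with $X$ from Corollary 6. Let $K=419^4$ and $L=(r-s)/q_2\ge10^{17}$. Both are at least $100m$. The resulting block has
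$$N=2m^2KL=(r-s)/2.$$
Since $r/4\le s\le3r/10$, we have $2/3\le s/N\le6/7$. Proposition 11 now gives an extremal $r$-pair. ∎

## 7. What remains open

We have not optimised the constants. The smallest value supplied by Theorem 1 is $r=10^4\cdot139^8<1.4\cdot10^{21}$, while the conjecture holds for $2\le r\le5$ by [2]. We do not know the least $r$ for which it fails. For looms the gap is much smaller. By [1] and Theorem 3, the least $r$ for which some $(r,r)$-loom violates [1, Conjecture 4.2] lies between $4$ and $7$.
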